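\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{que}[thm]{Question}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\F{{\mathbb F}}
\def\T{{\mathbb T}}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\title[LS-category and dimension of homomorphisms]{On the gap between the LS-category and the cohomological dimension of homomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that the pairs $(\cd(\phi),\cat\phi)$ realized by homomorphisms of geometrically finite groups are exactly $(0,0)$, $(1,1)$, $(1,2)$, $(1,3)$, and $(m,n)$ with $2\le m\le n$.
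The two invariants agree for homomorphisms of virtually polycyclic groups with torsion free image. In contrast, there are epimorphisms of finitely generated torsion free nilpotent groups onto $\Z/2$ with $\cd(\phi)=2$ and $\cat\phi$ arbitrarily large.
\end{abstract}
\maketitle

\section{Introduction}

\begin{defn}
Let $f:X\to B\pi$ be a map from a connected CW complex to the classifying space of a discrete group. Its {\em LS-category} $\cat f$ is the least $k$ for which $X$ is a union of $k+1$ open sets on each of which $f$ is nullhomotopic. Its {\em cohomological dimension} $\cd(f)$ is the supremum of those $k$ for which $f^*:H^k(B\pi;A)\to H^k(X;A)$ is nonzero for some $\pi$-module $A$. For a homomorphism $\phi:\Gamma\to\pi$ we write $\cat\phi$ and $\cd(\phi)$ for the invariants of $B\phi:B\Gamma\to B\pi$.
\end{defn}

The second invariant is due to Grant~\cite{Gr}. One always has $\cd(\phi)\le\cat\phi$, and for the identity homomorphism equality holds by the theorem of Eilenberg and Ganea~\cite{EG}. Scott~\cite{Sc} obtained equality for monomorphisms and for homomorphisms of free and of free abelian groups. Dranishnikov and Kuanyshov~\cite{DK} obtained it for homomorphisms between finitely generated torsion free nilpotent groups. Kuanyshov extended this to torsion free virtually nilpotent groups and certain nilpotent-by-cyclic groups~\cite{Ku1}, and treated some abelian groups with torsion~\cite{Ku2}.

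Equality fails in general. Goodwillie~\cite{Gr} realized the pair $(\cd(\phi),\cat\phi)=(1,2)$ with an infinitely generated domain, and there are epimorphisms of finite cyclic groups that realize $(2,\infty)$~\cite{Ku3}. For {\em geometrically finite} groups, those with a finite classifying complex, the pair $(2,3)$ was realized in~\cite{DK}. De Saha and Dranishnikov~\cite{DD} multiplied that example by tori to get $\cd(\phi)<\cat\phi=n$ for all $n\ge3$. In these geometrically finite examples the difference is one.

\begin{que}\label{question}
Which pairs $(\cd(\phi),\cat\phi)$ occur for homomorphisms of geometrically finite groups?
\end{que}

We answer this question completely (Theorem~\ref{main}). The pairs are
$$
(0,0),\quad(1,1),\quad(1,2),\quad(1,3),\qquad\text{and}\qquad (m,n)\ \text{ with }\ 2\le m\le n,
$$
and each of them comes from a map of a closed aspherical manifold to a torus.

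The first part of the paper contains the positive results. We prove that $\cat\phi=\cd(\phi)$ whenever the image has finite cohomological dimension and the kernel has finitely generated homology groups (Theorem~\ref{kernel}). This covers all homomorphisms of virtually polycyclic groups with torsion free image. Then we prove the implication
$$
\cd(\phi)\le 1\ \Longrightarrow\ \cat\phi\le 3
$$
for every homomorphism whose image has no elements of order two (Theorem~\ref{upper}). We do not know whether such a bound holds when the image has $2$-torsion.

The second part contains the examples. The bound $3$ is attained by the abelianization of the free metabelian group of rank at least five (Theorem~\ref{metabelian}), while for $\cd(\phi)=2$ there is no bound. Finally we show that for nilpotent groups the assumption of a torsion free image cannot be dropped (Theorem~\ref{nilpotent}). The theorem proved in~\cite{DK} makes this assumption, but the abstract of that preprint allows an arbitrary target, and in that generality the statement is false.

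\section{Preliminaries}

We write $\T^n$ for the $n$-torus, $\Lambda^j$ for exterior powers, and $A/k$ for $A/kA$. Tensor products and $\Hom$ without a subscript are over $\Z$ and carry the diagonal action.

\subsection{Equivariant approach to cat}
For $f:X\to B\pi$ let $\widetilde X\to X$ be the induced $\pi$-covering. The $k$-th Ganea fibration of $B\pi$ is equivalent to the bundle whose fiber is the join of $k+1$ copies of $\pi$. This join and the skeleton $E\pi^{(k)}$ are $k$-dimensional $(k-1)$-connected free $\pi$-complexes, so each maps equivariantly to the other. The Ganea--Schwarz criterion therefore takes the following form.

\begin{prop}[\cite{Sch,CLOT}]\label{genus}
The following are equivalent: $\cat f\le k$; the map $f$ lifts to the $k$-th Ganea fibration; there is a $\pi$-map $\widetilde X\to E\pi^{(k)}$; the map $f$ deforms into $B\pi^{(k)}$.
\end{prop}

\begin{thm}[{\cite[Theorems 3.2 and 3.3]{DK}}]\label{image}
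Neither $\cat\phi$ nor $\cd(\phi)$ changes when the target of $\phi$ is replaced by its image.
\end{thm}

\subsection{The Berstein--Schwarz class and extensions}
Let $I\subset\Z\pi$ be the augmentation ideal and $\beta\in H^1(\pi,I)$ the class of $0\to I\to\Z\pi\to\Z\to0$. Every class in $H^k(\pi,A)$ is the image of $\beta^k$ under a coefficient homomorphism~\cite{DR,Sch}. Hence $\cd(f)<k$ if and only if $f^*\beta^k=0$.

A homomorphism to $\pi$ lifts to an extension of $\pi$ with abelian kernel exactly when it kills the class of the extension. This gives the following.

\begin{lemm}\label{extension}
(1) Let $\Pi\to\pi$ be the extension with kernel $I\otimes I$ and class $\beta^2$. A homomorphism $\phi:\Gamma\to\pi$ has $\cd(\phi)\le1$ if and only if it lifts to $\Pi$.

(2) If $\pi=F/R$ with $F$ free, then the projection $F/[R,R]\to\pi$ has $\cd\le 1$.
\end{lemm}
\begin{proof}
Part (1) is immediate. The map $F\to\pi$ lifts to every extension with abelian kernel, and the lift kills $[R,R]$. This proves (2).
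\end{proof}

\subsection{Reduced powers}\label{reduced}
For a set, module, or simplicial set $A$, let $A^\infty$ consist of the sequences in $A$, two sequences being identified if they eventually agree. Constant sequences give the diagonal $A\to A^\infty$. This functor is exact on modules and commutes with finite products. So for geometrically finite $\pi$ we have $H^i(\pi,A^\infty)=H^i(\pi,A)^\infty$, and the diagonal is injective on cohomology.

For a space $Q$ we let $Q^\infty$ be the realization of the reduced power of its singular complex. Since horns and spheres are finite simplicial sets, that reduced power is a Kan complex and $\pi_i(Q^\infty)=\pi_i(Q)^\infty$.

\section{Reduction to finite complexes}

The next lemma allows us to ignore asphericity of the domain when constructing examples. Part (2) is taken from~\cite{DD}.

\begin{lemm}\label{aspherical}
(1) Let $X$ be a finite connected complex, and let $f:X\to B\pi$ be surjective on fundamental groups with $\cat f\ge3$. Then there is an epimorphism $\phi:\Gamma\to\pi$ with $\Gamma$ geometrically finite, $\cd(\phi)=\cd(f)$, and $\cat\phi=\cat f$.

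(2) For every epimorphism of a geometrically finite group onto $\pi$ there is an epimorphism with the same $\cd$ and $\cat$ from the fundamental group of a closed aspherical manifold onto $\pi$.
\end{lemm}
\begin{proof}
(1) The finite form of the Kan--Thurston theorem~\cite{KT,Mau} gives a finite aspherical complex $X'$ and a map $t:X'\to X$ that is surjective on $\pi_1$ and is an isomorphism on cohomology with every local system on $X$. Thus $\cd(ft)=\cd(f)$ and $\cat(ft)\le\cat f$. For $k\ge2$ the $k$-th Ganea fibration has simply connected fiber. The obstructions to extending a lift of $ft$ over the mapping cylinder of $t$ lie in groups $H^*(X,X';A)=0$. Taking $k=\cat f-1$ we get $\cat(ft)=\cat f$.

(2) By the reflection group trick~\cite[Chapter 11]{Da}, a geometrically finite group is a retract of the fundamental group of a closed aspherical manifold. Precomposition with a retraction changes neither invariant.
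\end{proof}

\section{Homomorphisms of polycyclic groups}

The proofs in~\cite{DK,Ku1} rely on bundles of closed manifolds and on cohomology with compact supports. The following algebraic version of that argument needs no manifolds.

\begin{thm}\label{kernel}
Let $\phi$ be a homomorphism whose image $\pi$ has $\cd(\pi)=n<\infty$. If $H_i(\Ker\phi,\Z)$ is finitely generated for all $i<n$, then $\cat\phi=\cd(\phi)=n$.
\end{thm}
\begin{proof}
By Theorem~\ref{image} we may assume that $\phi:\Gamma\to\pi$ is onto. We may also assume $n\ge1$. Since $\cat\phi\le\cat B\pi=n$, it suffices to show $\cd(\phi)\ge n$. There is a free module $P=\Z\pi\otimes A$, with trivial action on $A$, such that $H^n(\pi,P)\ne0$~\cite[VIII.2.3]{Br}.

Let $C$ be the chain complex of $E\Gamma/\Ker\phi$. Then $\phi^*$ is the map $\Ext^n_\pi(\Z,P)\to\Ext^n_\pi(C,P)$ induced by the augmentation. The augmentation factors through the truncation
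$$
D=(\,0\to\partial C_n\to C_{n-1}\to\dots\to C_0\,).
$$
The kernel of $C\to D$ lies in degrees $\ge n$, so $\Ext_\pi^n(D,P)\to\Ext^n_\pi(C,P)$ is injective.

The complex $D$ is $\Z$-free and has finitely generated homology. Over $\Z$ it is therefore homotopy equivalent to a bounded complex of free groups of finite rank. Consequently the natural $\pi$-map $\Z\pi\otimes\Hom(D,A)\to\Hom(D,P)$ is a quasi-isomorphism, and $\Ext^*_\pi(D,P)$ is the hypercohomology of $\pi$ with coefficients in $\Z\pi\otimes\Hom(D,A)$. The map $P\to\Z\pi\otimes\Hom(D,A)$ induced by the augmentation has an equivariant left inverse, given in degree zero by $g\otimes u\mapsto g\otimes u(gx)$ for a fixed vertex $x$. Hence $\phi^*$ is injective on $H^n(\pi,P)$.
\end{proof}

\begin{cor}\label{polycyclic}
If $\phi$ is a homomorphism of a virtually polycyclic group with torsion free image, then $\cat\phi$ and $\cd(\phi)$ both equal the Hirsch length of the image.
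\end{cor}
\begin{proof}
The kernel is virtually polycyclic, hence of type $FP_\infty$. The cohomological dimension of the image is its Hirsch length.
\end{proof}

\section{Homomorphisms of cohomological dimension one}

In this section $\pi$ is a group without elements of order two, $M=I\otimes I$, and $\Pi$ is the extension from Lemma~\ref{extension}(1). The space $T=E\Pi/M$ is a free $\pi$-complex of type $K(M,1)$, and $M$ is free abelian.

\begin{lemm}\label{mu}
There is an equivariant symmetric bilinear map $\mu:M/2\times M/2\to M/2$ with $\mu(a,a)=a$ for all $a$.
\end{lemm}
\begin{proof}
The group $\pi$ acts freely on its two-element subsets. So we can choose $g\star h=h\star g\in\{g,h\}$ equivariantly. The bilinear extension of $\star$ to $\F_2\pi$ is commutative and satisfies $a\star a=a$. The augmentation is multiplicative for $\star$, so $\star$ preserves $I/2$. Put $\mu(a\otimes b,c\otimes d)=(a\star c)\otimes(b\star d)$. The map $x\mapsto\mu(x,x)$ is additive and fixes every $a\otimes b$.
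\end{proof}

The space $\Sigma^2T$ is homotopy equivalent to a wedge of spheres, but automorphisms of $M$ mix the spheres of different dimensions through the Hopf map $\eta$. We use $\mu$ to correct this.

\begin{lemm}\label{split}
For simply connected $\pi$-spaces $Z$ there is a natural isomorphism of $\pi$-modules
$$
[\Sigma^2T,Z]\cong\prod_{j\ge1}\Hom(\Lambda^jM,\pi_{j+2}Z).
$$
\end{lemm}
\begin{proof}
Identify $T$ up to homotopy with the abelian topological group $BM$. Each $g\in\pi$ then acts, up to homotopy, by the automorphism induced from $M$. Put $h(X)=[\Sigma^2X,Z]$. For pointed complexes there is a natural decomposition
$$
h(X_1\times\dots\times X_j)=\bigoplus_{\emptyset\ne J\subset\{1,\dots,j\}}h\Big(\bigwedge_{i\in J}X_i\Big).
$$
Given $f\in h(T)$, pull it back by the sum map $T^j\to T$ and take the component in $h(T^{\wedge j})$. For $a_1,\dots,a_j\in M=\pi_1T$, pull this component back by $a_1\wedge\dots\wedge a_j:S^j\to T^{\wedge j}$. We obtain
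$$
f\langle a_1,\dots,a_j\rangle\in\pi_{j+2}Z.
$$
This element is additive in $f$, multilinear and skew-symmetric in the $a_i$, and natural in $Z$ and $M$. The Hopf construction on the multiplication $S^1\times S^1\to S^1$ is $\pm\eta$. Therefore
\begin{equation}\label{eta}
f\langle a,a,a_3,\dots,a_j\rangle=f\langle a,a_3,\dots,a_j\rangle\circ\eta .
\end{equation}
On $\pi_iZ$ with $i\ge3$, composition with $\eta$ is additive and is annihilated by $2$. So we may define
$$
s_f(a_1,\dots,a_j)=\sum f\langle\mu(a_{i_1},a_{k_1}),\dots,\mu(a_{i_r},a_{k_r}),a_{l_1},\dots,a_{l_{j-2r}}\rangle\circ\eta^r .
$$
The sum is over all sets of $r\ge0$ disjoint pairs $\{i_1,k_1\},\dots,\{i_r,k_r\}$ in $\{1,\dots,j\}$, and $l_1<\dots<l_{j-2r}$ are the unpaired indices. The terms with $r>0$ have order at most two and do not depend on the order of their arguments.

Suppose $a_i=a_k$ with $i\ne k$. Two different sets of pairs that are interchanged by the transposition $(i\,k)$ give cancelling terms. In a set fixed by $(i\,k)$, either both indices are unpaired or they form a pair. These two kinds of terms cancel each other by~\eqref{eta} and Lemma~\ref{mu}. Thus $s_f$ is alternating, and $f\mapsto s_f$ is a natural $\pi$-homomorphism to the product in the statement.

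Fix an ordered basis $(e_i)$ of $M$ and let $\mathrm{id}$ be the identity of $\Sigma^2T$. For $i_1<\dots<i_j$ the Hurewicz image of $s_{\mathrm{id}}(e_{i_1},\dots,e_{i_j})$ is $\pm e_{i_1}\wedge\dots\wedge e_{i_j}\in H_{j+2}(\Sigma^2T)$. So these elements define a homotopy equivalence from a wedge of spheres to $\Sigma^2T$. Since $s_f=f\circ s_{\mathrm{id}}$, the map $f\mapsto s_f$ is bijective.
\end{proof}

Let $E=E\pi$, with skeleta $E_a$. We write $H^*_\pi$ for the cohomology of the orbit spaces with local coefficients.

\begin{lemm}\label{vanish}
For every $\pi$-module $A$ the homomorphism
$$
H^*_\pi(E\times T,E_3\times T;A)\to H^*_\pi(E\times T,E_1\times T;A)
$$
is zero.
\end{lemm}
\begin{proof}
For $a\ge1$ put $Z_a=H_a(E_a)$, a free abelian group. The complex $C_*(E,E_a)\otimes C_*(E\Pi)$ is a free $\Z\Pi$-resolution of $Z_a$ shifted by $a+1$. Hence
$$
H^k_\pi(E\times T,E_a\times T;A)=\Ext_\Pi^{k-a-1}(Z_a,A).
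$$
Up to sign, the homomorphism in question is the Yoneda product with the class of
$$
0\to Z_3\to C_3(E)\to C_2(E)\to Z_1\to0
$$
in $\Ext^2_\Pi(Z_1,Z_3)=H^2(\Pi,\Hom(Z_1,Z_3))$. This class comes from $\pi$. It vanishes because $\cd(\Pi\to\pi)\le1$.
\end{proof}

\begin{thm}\label{upper}
If the image of a homomorphism $\phi$ has no elements of order two and $\cd(\phi)\le1$, then $\cat\phi\le3$.
\end{thm}
\begin{proof}
Let $\pi$ be the image. By Theorem~\ref{image} and Lemma~\ref{extension} it suffices to treat $\Pi\to\pi$. The projection $E\times T\to T$ is a $\pi$-homotopy equivalence. So by Proposition~\ref{genus} we need a $\pi$-map $E\times T\to E_3$.

Let $\dots\to P_4\to P_3\to P_2=\mathrm{pt}$ be a functorial Postnikov tower of fibrations for the $2$-connected space $E_3$. The group $\pi$ acts on it. Let $\sigma_q:E_3\times T\to E_3\to P_q$ be the natural maps. We construct compatible $\pi$-maps $u_q:E\times T\to P_q$ such that
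$$
u_q=\sigma_q\quad\text{on }E_1\times T.
$$
This suffices, since $E_3\to\varprojlim P_q$ is a weak equivalence and $E\times T$ is a free $\pi$-complex.

Suppose that $u_q$ is given. We look for an equivariant lift to $P_{q+1}$ that equals $\sigma_{q+1}$ on $E_1\times T$. The only obstruction is a class
$$
o\in H_\pi^{q+2}(E\times T,E_1\times T;\pi_{q+1}E_3).
$$

{\em Claim.} Such a lift exists over $E_3\times T$.

Proof. Let $\mathcal M_q$ be the space of nullhomotopic maps $T\to P_q$. Regard $u_q$ and $\sigma_q$ as $\pi$-maps $E_3\to\mathcal M_q$ that agree on $E_1$. We base homotopy groups at constant maps and identify them along paths of constant maps. As $P_q$ is $2$-connected, Lemma~\ref{split} gives
$$
\pi_2\mathcal M_q=[\Sigma^2T,P_q]\cong\prod_{1\le j\le q-2}\Hom(\Lambda^jM,\pi_{j+2}E_3).
$$
Thus $\pi_2\mathcal M_{q+1}\to\pi_2\mathcal M_q$ is a split epimorphism of $\pi$-modules. Moreover $\pi_3\mathcal M_{q+1}\to\pi_3\mathcal M_q$ is onto, because $\Sigma^3(T_+)$ is a wedge of spheres.

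The equivariant difference cochain $d\in C^2_\pi(E_3;\pi_2\mathcal M_q)$ of $u_q$ and $\sigma_q$ is a cocycle, since both maps are defined on $E_3$. The splitting lifts it to a cocycle $d'$ with values in $\pi_2\mathcal M_{q+1}$. Alter $\sigma_{q+1}$ on the $2$-cells by $d'$. The resulting $\pi$-map extends over $E_3$ because $d'$ is a cocycle. Its projection to $\mathcal M_q$ is equivariantly homotopic to $u_q$ on $E_2$ relative to $E_1$. By homotopy extension and lifting we may assume that they agree on $E_2$. On each $3$-cell they now differ by an element of $\pi_3\mathcal M_q$. Lift these elements to $\pi_3\mathcal M_{q+1}$, one for each orbit of cells, correct the map accordingly, and lift the remaining homotopy. This proves the Claim.

By the Claim, $o$ restricts to zero on $(E_3\times T,E_1\times T)$. By the exact sequence of the triple it comes from $(E\times T,E_3\times T)$. Lemma~\ref{vanish} gives $o=0$.
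\end{proof}

\section{The free metabelian group}

In this section $\pi=\Z^n$ with $n\ge5$. It acts on $\R^n$ divided into unit cubes. Let $C_*$ be the cellular chain complex, let $G$ and $S$ be the $1$- and the $2$-skeleton, and put
$$
M=H_1(G)\subset C_1,\qquad N=H_2(S)\subset C_2 .
$$
The free metabelian group $\Pi$ of rank $n$ is an extension of $\pi$ by $M$. We take the nerve of $\Pi$ as $B\Pi$ and put $T=E\Pi/M$. For a finitely generated subgroup $U\subset M$ we take a torus as $BU$ and fix a map $\iota_U:BU\to T$ inducing the inclusion.

The complex $S$ is homotopy equivalent to a wedge of $2$-spheres. The Hopf sequence $\pi_2\to H_2\to H_2(\pi_1)\to 0$ of the space $\Omega S$ is the exact sequence of $\pi$-modules
\begin{equation}\label{hopfS}
0\to\pi_3S\to N\otimes N\to\Lambda^2N\to0,
\end{equation}
in which $x\circ\eta$ corresponds to $x\otimes x$.

We will show that some cocompact $\pi$-subcomplex of $T$ has no $\pi$-map to $S$. The plan is to rescale such maps until they become nullhomotopic in a quotient of the $3$-type of $S$, and then to deduce an impossible splitting property of~\eqref{hopfS}.

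\subsection{Maps of tori to a $2$-complex}

\begin{lemm}\label{forms}
Let $W$ be a linear space of alternating $3$-forms on a finite dimensional rational vector space, with $\omega\wedge\omega'=0$ for all $\omega,\omega'\in W$. Then the restriction of $W$ to some subspace of codimension at most $21$ has dimension at most $4$.
\end{lemm}
\begin{proof}
We may assume that $\omega_0(a_1,a_2,a_3)=1$ for some $\omega_0\in W$. Let $W_0\subset W$ be the hyperplane of forms vanishing at $(a_1,a_2,a_3)$. Pass to the common kernel of the three linear forms $\omega_0(a_i,a_j,-)$. On it the equation $(\omega_0\wedge\omega)(a_1,a_2,a_3,-,-,-)=0$ shows that each $\omega\in W_0$ lies in the ideal generated by the three $2$-forms $\omega_0(a_i,-,-)$. So it suffices to apply the following with $s=3$.

{\em Claim.} If $W_0$ lies in the ideal generated by $2$-forms $\sigma_1,\dots,\sigma_s$, then its restriction to some subspace of codimension at most $3(1+\dots+s)$ has dimension at most $s$.

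Proof. We use induction on $s$, the case $s=0$ being trivial. Write $\omega=\sum\sigma_i\wedge t_i(\omega)$ with $t_i$ linear in $\omega\in W_0$. If every $t_i$ has rank at most one, then $\dim W_0\le s$. Otherwise there are $\omega,\omega'\in W_0$, vectors $v,v'$, and an index $k$ such that the numbers $c_{ij}=(t_i(\omega)\wedge t_j(\omega'))(v,v')$ satisfy $c_{kk}\ne0$. Let $V_1$ be the common kernel of all $t_i(\omega)$ and $t_j(\omega')$. Inserting $v,v'$ into $\omega\wedge\omega'=0$ gives
$$
\sum c_{ij}\,\sigma_i\wedge\sigma_j=0\quad\text{on }V_1 .
$$
Put $\tau_j=\sum_i(c_{ij}+c_{ji})\sigma_i$. If $\tau_k=0$ on $V_1$, then the $\sigma_i$ are linearly dependent on $V_1$. If not, choose $w,w'\in V_1$ with $\tau_k(w,w')\ne0$, and let $V_2\subset V_1$ be the common kernel of the forms $\sigma_i(w,-)$. Inserting $w,w'$ into the displayed equation gives $\sum_j\tau_j(w,w')\sigma_j=0$ on $V_2$. In both cases one generator becomes redundant on a subspace of codimension at most $3s$, and the induction hypothesis applies.
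\end{proof}

Let $V$ be free abelian of finite rank, and suppose that $f:BV\to S$ is zero on $H_2$. Then $f$ lifts to the $2$-connected cover $S\langle2\rangle$, and the lift induces
$$
x_f:\Lambda^3V=H_3(BV)\to H_3(S\langle2\rangle)=\pi_3S .
$$
If $x_f=0$, then $f$ is nullhomotopic on the $3$-skeleton. Elements $a,b,c\in V$ define a map $\T^3\to BV$. Its composition with $f$ is homotopic to the collapse $\T^3\to S^3$ followed by $x_f(a\wedge b\wedge c)$. The map $\pi_3S\to[\T^3,S]$ is injective, since the top cell of $\T^3$ splits off after suspension. Hence $x_f$ does not depend on the lift and is natural in $V$ and $S$.

\begin{lemm}\label{torus}
For every map $f:BV\to S$ there is a direct summand $V'\subset V$ of corank at most $23$ such that $f'=f|_{BV'}$ is zero on $H_2$ and the image of $x_{f'}$ has rank at most $4$.
\end{lemm}
\begin{proof}
The classes in $f^*H^2(S;\Q)$ are $2$-forms with zero pairwise products. If one of them is nonzero, it has the form $t\wedge t'$, and then all of them vanish on $\Ker t\cap\Ker t'$. Since $N$ is torsion free, $f$ is zero on $H_2(BV_1)$ for a summand $V_1$ of corank at most $2$.

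By compactness we may replace $S$ by a finite subwedge $S_0$. The cover $S_0\langle2\rangle$ is a principal torus bundle over $S_0$. In its rational Serre spectral sequence the differential $d_2$ on $E_2^{0,3}$ is the comultiplication $\Lambda^3H\to H\otimes\Lambda^2H$, where $H=H^2(S_0;\Q)$, and this is injective. So classes of degree $3$ have filtration $2$, and their products vanish because $\dim S_0=2$. Apply Lemma~\ref{forms} to the image of $H^3(S_0\langle2\rangle;\Q)$ in $H^3(BV_1;\Q)$.
\end{proof}

\subsection{Rescaling}
Put $D=\pi_3(S)/2$.

\begin{lemm}\label{Q}
There are a simply connected $\pi$-space $Q$ with $\pi_2Q=N/4$, $\pi_3Q=D$, and $\pi_iQ=0$ for $i>3$, and a $\pi$-map $\kappa:S\to Q$ inducing the reductions on $\pi_2$ and $\pi_3$.
\end{lemm}
\begin{proof}
Let $\mathbb G$ be the Kan loop group of a reduced simplicial model of $S/\pi$, and let $R$ be the kernel of $\mathbb G\to\pi$. This is a connected simplicial free group with $\pi_iR=\pi_{i+1}S$. The only homotopy group of $A=R/[R,R]$ is $\pi_1A=N$. So $\pi_*\Lambda^2A$ is the homology of the complex $N\otimes N\to\Lambda^2N$ placed in degrees $2$ and $1$. It is torsion free and concentrated in degree $2$. By Curtis' connectivity theorem~\cite{Cu}, the group $R_3=[[R,R],R]$ is $2$-connected. Since $R/R_3$ is an extension of $A$ by $\Lambda^2A$, we get $\pi_3S=\pi_2(R/R_3)=\pi_2\Lambda^2A$.

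Let $R'\subset R$ be generated by all elements $[[x,y],z]$, $[x,y]^2$, and $x^4$. It is normal in $\mathbb G$. Modulo the elements of the first two kinds, $x\mapsto x^4$ is a homomorphism that kills commutators. It follows that $R/R'$ is an extension of $A/4$ by $(\Lambda^2A)/2$. Its nonzero homotopy groups are thus $\pi_1=N/4$ and $\pi_2=D$. Take for $Q$ the universal cover of the classifying space of $\mathbb G/R'$.
\end{proof}

By a {\em homothety} we mean a map $h(x)=\lambda x+v$ of $\R^n$, with $\lambda$ a positive integer and $v\in\Z^n$. It maps $G$ to $G$ and induces $h_*:M\to M$. The endomorphism of $\Pi$ that raises each generator to the power $\lambda$ induces a self-map of $T$. Following it by $v$ we get a map $\hat h:T\to T$ that induces $h_*$ and satisfies $\hat h(g\cdot y)=(\lambda g)\cdot\hat h(y)$ for $g\in\pi$.

\begin{lemm}\label{gallai}
Let $U\subset M$ be finitely generated and let $A$ be a finite abelian group. There is a finite set $\mathcal H$ of homotheties such that every additive map $t:C_1\to A$ vanishes on $h_*U$ for some $h\in\mathcal H$.
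\end{lemm}
\begin{proof}
Let $J$ be the set of lattice points of a cube that supports $U$. Gallai's theorem~\cite{GRS} gives a finite set $\mathcal H$ such that, for every coloring of $\Z^n$ with $|A|^n$ colors, some $h(J)$ with $h\in\mathcal H$ is monochromatic. Color $x$ by $(t(\ell_1(x)),\dots,t(\ell_n(x)))$, where $\ell_i(x)$ is the perpendicular segment from the $i$-th coordinate hyperplane to $x$. If $h(J)$ is monochromatic, then $t$ vanishes on the image of every edge in the cube.
\end{proof}

\begin{lemm}\label{null}
Suppose that every cocompact $\pi$-subcomplex of $T$ admits a $\pi$-map to $S$. Then there is a $\pi$-map $T\to Q^\infty$ that is nullhomotopic as an ordinary map.
\end{lemm}
\begin{proof}
We show that for every finite connected $L\subset T$ there is a $\pi$-map $F:\pi L\to S$ such that $\kappa F|_L$ is nullhomotopic. This suffices. Indeed, let $L$ run through an exhaustion of $T$. Each simplex lies in almost all of the $L$, so the maps $\kappa F$ define a $\pi$-map $T\to Q^\infty$, and the nullhomotopies define a nullhomotopy of it.

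{\em Step 1: choices.} The inclusion of $L$ factors up to homotopy through some $\iota_U$. Let $T_1\supset L$ be a cocompact $\pi$-subcomplex containing $\iota_U(BU)$ and this homotopy. Take $\mathcal H$ from Lemma~\ref{gallai} for $U$ and $A=(\Z/8)^{115}$. Let $V_0\subset M$ be the group of cycles in a cube so large that $h_*U\subset V_0$ for all $h\in\mathcal H$. It is a direct summand of the abelian group $C_1$. Fix five distinct elements $g_0=0,g_1,\dots,g_4$ of $\pi$ and put $V=\sum g_iV_0$. Let $T_2$ be a cocompact $\pi$-subcomplex containing $\iota_V(BV)$, the sets $\hat h(T_1)$, and homotopies
$$
\hat h\circ\iota_U\simeq\iota_V\circ Bh_*\ \text{ on }BU,\qquad g_i\circ\iota_V\simeq\iota_V\circ Bg_i\ \text{ on }BV_0,
$$
for all $h\in\mathcal H$ and all $i$. Choose a $\pi$-map $F_2:T_2\to S$ and put $f=F_2\iota_V$.

{\em Step 2: a large subtorus on which $f$ is trivial.} Take $V'$ from Lemma~\ref{torus} and put
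$$
V''=\{a\in V_0\mid g_ia\in V'\text{ for }i=0,\dots,4\}.
$$
Then $V_0/V''$ is free of rank at most $5\cdot23=115$. For $a,b,c\in V''$ the five elements
$$
g_i\,x_{f'}(a\wedge b\wedge c)=x_{f'}(g_ia\wedge g_ib\wedge g_ic)
$$
are linearly dependent over $\Z$. By~\eqref{hopfS}, $\pi_3S$ embeds in $C_2\otimes C_2$, a free module over the domain $\Z\pi$. Hence $x_{f'}$ vanishes on $\Lambda^3V''$, and $f$ is nullhomotopic on the $3$-skeleton of $BV''$.

{\em Step 3: the map $F$.} The group $V_0/(V''+8V_0)$ embeds in $A$, and the resulting map $V_0\to A$ extends to $C_1$. So $h_*U\subset V''+8V_0$ for some $h(x)=\lambda x+v$ in $\mathcal H$. Write $h_*|_U=\psi_0+8\psi_1$ with homomorphisms $\psi_0:U\to V''$ and $\psi_1:U\to V_0$. The complex $S$ is $2$-dimensional and simply connected, and $\lambda\pi$ acts freely on it. Hence there is $r:S\to S$ with $r((\lambda g)\cdot y)=g\cdot r(y)$. Then $F=rF_2\hat h:T_1\to S$ is a $\pi$-map.

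Let $u:BU\times BU\to Q$ be the map induced by $(a,b)\mapsto\psi_0a+\psi_1b$, followed by $\kappa rf$. By Step 2 it is nullhomotopic on $BU\times\mathrm{pt}$, since $\pi_iQ=0$ for $i>3$. So we may regard $u$ as a map on $X=(BU\times BU)/(BU\times\mathrm{pt})$. Multiplication by $k$ in the second factor gives a self-map $[k]$ of $X$ that is zero on reduced cohomology with coefficients of exponent $k$. Therefore $u\circ[4]$ lifts to $K(D,3)$, and $u\circ[8]$ is nullhomotopic. Its restriction to the diagonal is homotopic to $\kappa F\iota_U$. Hence $\kappa F|_L$ is nullhomotopic.
\end{proof}

\subsection{The obstruction}

\begin{lemm}\label{algebra}
The natural map $\pi_3S\to D^\infty$ does not extend to a $\pi$-homomorphism $N\otimes N\to D^\infty$.
\end{lemm}
\begin{proof}
We denote reduction mod $2$ by a bar. The group $\Lambda^2N$ is free abelian, so by~\eqref{hopfS} $D$ is the module of symmetric tensors in $\bar N\otimes\bar N$. There are exact sequences
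$$
0\to D\to\bar N\otimes\bar N\to\Lambda^2\bar N\to0,\qquad 0\to\Lambda^2\bar N\to D\to\bar N\to0 .
$$
In the second one $x\wedge y\mapsto x\otimes y+y\otimes x$ and $x\otimes x\mapsto x$.

Since $n\ge5$, the cohomology of $\pi$ with coefficients in a free $\F_2\pi$-module vanishes in degrees $\le4$. We shift dimensions along $0\to\bar N\to\bar C_2\to\bar C_1\to\bar C_0\to\F_2\to0$ and along its tensor product with $\bar N$. For $i\le4$ this gives
$$
H^i(\pi,\bar N)=H^{i-3}(\pi,\F_2),\qquad H^i(\pi,\bar N\otimes\bar N)=H^{i-3}(\pi,\bar N)=0 .
$$

Suppose that the extension exists. Then the diagonal $D\to D^\infty$ factors through $\bar N\otimes\bar N$. By Section~\ref{reduced}, the map $H^i(\pi,D)\to H^i(\pi,\bar N\otimes\bar N)$ is injective for all $i$. The first sequence now gives $H^3(\pi,D)=0$ and $H^4(\pi,\Lambda^2\bar N)=0$. The second one then gives $H^3(\pi,\bar N)=0$. But this group is $\F_2$.
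\end{proof}

\begin{lemm}\label{essential}
No $\pi$-map $T\to Q^\infty$ is nullhomotopic.
\end{lemm}
\begin{proof}
First we check that $\Omega Q^\infty$ is a product of two Eilenberg--Mac Lane spaces. Choose an ordered basis $(e_i)$ of $N$. Let $b(e_i,e_k)\in\pi_3S$ be $e_i\otimes e_k+e_k\otimes e_i$, $e_i\otimes e_i$, or $0$, according as $i<k$, $i=k$, or $i>k$. The bilinear map $b$ satisfies $b(x,x)=x\circ\eta$, and it induces a pairing with the same property on $\pi_2Q^\infty$. A class in $H^4(K(A,2);A')$ is determined by its quadratic map $A\to A'$~\cite{EM}. So the $k$-invariant of $Q^\infty$ is the cup square with respect to $b$, which vanishes after looping.

Suppose that a $\pi$-map $F:T\to Q^\infty$ is nullhomotopic, and let $\Phi$ be its homotopy fiber. Then $\Phi\simeq T\times\Omega Q^\infty$ is the product of $K(D^\infty,2)$ and the classifying space of an abelian group. Hence its Hopf sequence
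\begin{equation}\label{hopfPhi}
0\to D^\infty\to H_2(\Phi)\to\Lambda^2H_1(\Phi)\to0
\end{equation}
is exact. The homotopy fiber of a $\pi$-map with simply connected target carries a natural action of $\pi$ up to homotopy. So~\eqref{hopfPhi} is a sequence of $\pi$-modules.

Choose a $\pi$-map $j:G\to T$. Since $G$ is a free $1$-dimensional complex and $Q^\infty$ is simply connected, $Fj$ is equivariantly homotopic to the restriction of $S\to Q\to Q^\infty$. Let $\Phi_0$ be the homotopy fiber of $G\to S$. We obtain maps
$$
\Omega S\to\Phi_0\to\Phi,
$$
equivariant up to homotopy. Their composition induces a morphism from~\eqref{hopfS} to~\eqref{hopfPhi} that is the natural map on $\pi_3S$.

The relative Serre spectral sequence gives $H_1(\Phi_0)=H_2(S,G)=C_2$. Thus $\Lambda^2N\to\Lambda^2H_1(\Phi)$ factors through $\Lambda^2C_2$. This is a free $\Z\pi$-module, since $\pi$ is torsion free. So the map lifts to a $\pi$-homomorphism $\Lambda^2N\to H_2(\Phi)$. Subtract the composition $N\otimes N\to\Lambda^2N\to H_2(\Phi)$ from the map $N\otimes N=H_2(\Omega S)\to H_2(\Phi)$. The difference takes values in $D^\infty$ and extends $\pi_3S\to D^\infty$. This contradicts Lemma~\ref{algebra}.
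\end{proof}

\begin{thm}\label{metabelian}
For $n\ge5$ the abelianization $\phi:\Pi\to\Z^n$ of the free metabelian group of rank $n$ has $\cd(\phi)=1$ and $\cat\phi=3$. The same values are taken by an epimorphism of a geometrically finite group onto $\Z^n$.
\end{thm}
\begin{proof}
Lemma~\ref{extension}(2) and Theorem~\ref{upper} give $\cd(\phi)\le1$ and $\cat\phi\le3$. By Lemmas~\ref{null} and~\ref{essential} and Proposition~\ref{genus}, the restriction of $B\phi$ to some finite subcomplex $X\subset B\Pi$ has category at least $3$. Enlarge $X$ so that it is connected and $\pi_1X$ maps onto $\Z^n$. Then the restriction is nonzero on $H^1(\T^n;\Z)$. Thus both $B\phi$ and $B\phi|_X$ have $\cd=1$ and $\cat=3$. Now apply Lemma~\ref{aspherical}(1).
\end{proof}

\section{Counterexamples with large gaps}

\subsection{Maps to tori}
The use of the Sullivan conjecture below is modeled on the construction by Dydak and Walsh~\cite{DW} of infinite dimensional compacta of cohomological dimension two. We need two results.

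{\bf Miller's Theorem}~\cite{Mi}. {\em The space of pointed maps from the classifying space of a locally finite group to a finite complex is weakly contractible.}

{\bf Zabrodsky's Lemma}~\cite{Mi,Dw}. {\em Let $Y\to B$ be a fibration over a connected base with connected fiber $\Phi$, and let $Z$ be connected. If the space of pointed maps $\Phi\to Z$ is weakly contractible, then $[B,Z]\to[Y,Z]$ is a bijection.}

\begin{prop}\label{two}
For every $n\ge3$ there are a finite connected complex $X$ and a map $f:X\to\T^n$, surjective on $\pi_1$, with $\cd(f)\le2$ and $\cat f=n$.
\end{prop}
\begin{proof}
Let $\pi=\Z^n$ and $A=I^{\otimes3}$. Let $p:Y\to\T^n$ be the fibration with fiber $K(A,2)$ whose obstruction to a section is $\beta^3$. Then $p^*\beta^3=0$, so $\cd(p)\le2$. Up to homotopy $Y$ is an increasing union of finite connected complexes $X_1\subset X_2\subset\cdots$ whose fundamental groups map onto $\pi$. Suppose that $\cat(p|_{X_i})<n$ for all $i$.

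Let $Z$ be the $2$-completion of $S^n$, and let $q:\T^n\to S^n\to Z$ collapse the $(n-1)$-skeleton. By Proposition~\ref{genus}, $qp$ is nullhomotopic on every $X_i$. The groups $[\Sigma X_i,Z]$ form a tower of profinite groups, so their $\varprojlim^1$ is trivial. Hence $qp$ is nullhomotopic.

The Bockstein map $K(A\otimes\Z/2^\infty,1)\to K(A,2)$ is a mod $2$ homology equivalence, and the homotopy groups of the fiber of $S^n\to Z$ are uniquely $2$-divisible. Therefore
$$
\mathrm{Map}_*(K(A,2),Z)\simeq\mathrm{Map}_*(K(A\otimes\Z/2^\infty,1),Z)\simeq\mathrm{Map}_*(K(A\otimes\Z/2^\infty,1),S^n).
$$
The last space is weakly contractible by Miller's Theorem. By Zabrodsky's Lemma $q$ is nullhomotopic. This is impossible, as $q$ is nonzero on mod $2$ homology in degree $n$.
\end{proof}

The next example is a finitely presented variant of Goodwillie's.

\begin{prop}\label{onerelator}
Let $F$ be free of rank two, and let $w\ne1$ be an element of the second derived subgroup $F''$ that is not a proper power. Then $\Gamma=F/\langle\langle w\rangle\rangle$ is geometrically finite, and its abelianization $\phi:\Gamma\to\Z^2$ has $\cd(\phi)=1$ and $\cat\phi=2$.
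\end{prop}
\begin{proof}
Such $w$ exist because $F/F''$ is torsion free. The presentation complex is aspherical~\cite{Ly}. Since $\phi$ factors through $F/F''$, Lemma~\ref{extension} gives $\cd(\phi)=1$. If $\cat\phi\le1$, then by Proposition~\ref{genus} $\phi$ factors through an epimorphism onto a free group. That group has two generators and maps onto $\Z^2$, so its rank is two. The epimorphism from $F$ onto it kills $w$, which contradicts the Hopf property of $F$.
\end{proof}

\begin{rmk}
Both $\Gamma$ and $\Z^2$ are one-relator groups. Thus the equality $\cat\phi=\cd(\phi)$ stated in~\cite[Section 4]{Ku3} for epimorphisms of one-relator groups does not hold in general.
\end{rmk}

\begin{thm}\label{main}
There is a homomorphism $\phi$ between geometrically finite groups with $\cd(\phi)=m$ and $\cat\phi=n$ if and only if
$$
m=n=0,\qquad\text{or}\qquad 1=m\le n\le3,\qquad\text{or}\qquad2\le m\le n<\infty .
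$$
Each such pair is realized by an epimorphism of the fundamental group of a closed aspherical manifold onto a free abelian group.
\end{thm}
\begin{proof}
We have $m\le n<\infty$, and the image $\pi$ of $\phi$ is torsion free. If $\pi$ is nontrivial, then $\beta\ne0$. Since inflation is injective on $H^1$, Theorem~\ref{image} then gives $m\ge1$. So $m=0$ implies $n=0$. If $m=1$, then $n\le3$ by Theorem~\ref{upper}.

Conversely, the identity of $\Z^m$ realizes $(m,m)$. Proposition~\ref{onerelator} and Theorem~\ref{metabelian} realize $(1,2)$ and $(1,3)$. For $2\le m<n$, take $f$ from Proposition~\ref{two} and extend it to $X\vee\T^m$ by a coordinate inclusion $\T^m\subset\T^n$. The resulting map has $\cd=m$ and $\cat=n$. Lemma~\ref{aspherical} completes the proof.
\end{proof}

\subsection{Nilpotent groups}
For a totally ordered set $J$, let $U(J)$ be the group of upper unitriangular integer $J\times J$ matrices with finitely many nonzero entries off the diagonal. We write $e_{a,b}$ for the elementary matrices. The McLain group $U=U(\Q\cap[0,1])$ is countable and locally nilpotent. The element $z=e_{0,1}$ is central, and $U/\langle z\rangle$ is torsion free. The acyclicity of such groups is known (see~\cite{Ber,HM}). We include a proof of the case we need.

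\begin{lemm}\label{acyclic}
The group $U$ is acyclic.
\end{lemm}
\begin{proof}
We take coefficients in an arbitrary field. Assume that $H_i(U)=0$ for $0<i<k$. We show that $H_k(U(J))\to H_k(U)$ is zero for every finite $J$, by induction on $|J|$. Let $|J|\ge2$, $m=\max J$, and $J_1=\Q\cap[\min J,m]$, so that $U(J_1)\cong U$. Form $J_2$ from $J_1$ by inserting a new element $a'$ immediately after each $a\ne m$.

Consider three homomorphisms $U(J_1)\to U(J_2)$: the inclusion $\rho$; the map $\rho_0$ that erases the off-diagonal entries of the column $m$; and the map $\sigma$ that renames each index $a\ne m$ as $a'$. The image of $\sigma$ commutes with the images of $\rho$ and $\rho_0$. In the blocks $\{a\}$, $\{a'\}$, $\{m\}$ the products $\rho_0\cdot\sigma$ and $\rho\cdot\sigma$ have the form
$$
\begin{pmatrix}B&0&0\\0&B&c\\0&0&1\end{pmatrix}\qquad\text{and}\qquad
\begin{pmatrix}B&0&c\\0&B&c\\0&0&1\end{pmatrix}.
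$$
On each finitely generated subgroup they are conjugate by a finite product of the matrices $e_{a,a'}$. So they agree on homology. By the K\"unneth formula and the assumption on lower degrees, $\rho_{0*}+\sigma_*=\rho_*+\sigma_*$ on $H_k$.

For $x\in H_k(U(J))$ the equality $\rho_*x=\rho_{0*}x$ holds already in $U(J_3)$ for some finite $J_3$ with $J\subset J_3\subset J_2$. The ordered set $J_3$ embeds in $\Q\cap[0,1]$ with $J$ fixed. Hence the image of $x$ in $H_k(U)$ comes from $U(J\setminus\{m\})$, and it is zero by induction.
\end{proof}

We use $U$ to transfer the $K$-theoretic example of an epimorphism of cyclic groups~\cite{Ku3} to a torsion free domain.

\begin{thm}\label{nilpotent}
For every $n$ there are a finitely generated torsion free nilpotent group $\Gamma$ and an epimorphism $\phi:\Gamma\to\Z/2$ with $\cd(\phi)=2$ and $\cat\phi>n$.
\end{thm}
\begin{proof}
We may assume $n\ge1$. Let $\widehat U=(U\times\Z)/\langle(z,-4)\rangle$. It is a central extension of $U/\langle z\rangle$ by $\Z$, so it is torsion free and locally nilpotent. It contains $U$ as a normal subgroup with quotient $\Z/4$. By Lemma~\ref{acyclic}, $B\widehat U\to B\Z/4$ is a homology equivalence. Exhaust $\widehat U$ by finitely generated subgroups $\Gamma_1\subset\Gamma_2\subset\cdots$ that map onto $\Z/4$, and consider $\phi_i:\Gamma_i\to\Z/4\to\Z/2$.

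For the group $\Z/2$ we have $I\otimes I=\Z$ and $2\beta=0$. The image of $\beta^2$ in $H^2(\Z/4,\Z)$ is divisible by $2$. So the image of $\beta^3$ is zero, and $\cd(\phi_i)\le2$. If $\cd(\phi_i)\le1$, then by Lemma~\ref{extension} $\phi_i$ factors through $\Z$, and $\cat\phi_i\le1$. It remains to find $i$ with $\cat\phi_i>n$.

Suppose there is none. Then every $B\phi_i$ deforms into $\R P^n$. Let $\xi$ be the complex line bundle over $B\Z/4$ given by the character of order two, and put $x=2^n(\xi-1)$. The group $\widetilde K^0(\R P^n)$ has order $2^{\lfloor n/2\rfloor}$, so $x$ vanishes on every $B\Gamma_i$. The groups $K^*(B\Gamma_i;\Z/2^r)$ are finite, and hence
$$
K^0(B\Z/4;\Z/2^r)=K^0(B\widehat U;\Z/2^r)=\varprojlim K^0(B\Gamma_i;\Z/2^r).
$$
Thus $x$ is divisible by every $2^r$. By Atiyah's theorem~\cite{At}, $\widetilde K^0(B\Z/4)$ is the $2$-adic completion of the augmentation ideal of the representation ring. This is a free module of rank three over the $2$-adic integers, and $x$ is a nonzero element of it. We have reached a contradiction.
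\end{proof}

\end{document}
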